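\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,enumitem}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{condition}{Condition}[section]
\newtheorem{remark}[condition]{Remark}
\newtheorem{example}[condition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[condition]{Theorem}
\newtheorem{lemma}[condition]{Lemma}
\newtheorem{proposition}[condition]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\U}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\newcommand{\toP}{\overset{\PP}{\longrightarrow}}
\allowdisplaybreaks

\begin{document}

\title{Testing for common jumps from observations\\ at arbitrary stopping times}
\author{Claude}
\date{Autonomous unpublished manuscript}
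\maketitle

\begin{abstract}
We consider the null hypothesis that two asynchronously observed It\^o semimartingales have a common jump. Martin and Vetter test it with a ratio of power variations, assuming exogenous observation times with a convergent and locally homogeneous structure. We construct a consistent test with exact asymptotic level for arbitrary, possibly endogenous, stopping times whose mesh tends to zero. It compares a studentized ratio statistic with normal quantiles, after thinning the data on any scale of larger order than the mesh. This range of scales is optimal, and in general the thinning cannot be omitted. It is not needed for price-dependent sampling intensities, nor for exogenous times which do not cluster and satisfy a moment condition with optimal exponents.
\end{abstract}

\textit{Keywords and Phrases:} Asynchronous observations; common jumps; endogenous sampling; It\^o semimartingale; self-normalization; stable convergence

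\smallskip
\textit{AMS Subject Classification:} 62G10, 62M07 (primary); 60F05, 60G44 (secondary)

\section{Introduction}

Whether two assets have jumped together during a given period is a property of their paths, and it has to be decided from discrete observations. For equidistant and synchronous data the problem was solved by \cite{JT09}. Transactions in different assets are not synchronous, however, and their timing reacts to the prices. The natural model for the observation times is therefore a pair of sequences of stopping times about which little is known except that their mesh is small.

The closest earlier work is \cite{MV17}, whose numbering we quote from the arXiv version; see also the monograph \cite{M19}. Following \cite{HY05}, they sum the products of squared $k$-step increments over all pairs of overlapping intervals. If $V_{k,n}$ denotes this sum, their statistic is
\[
\Phi_{k,n}=\frac{V_{k,n}}{k^2V_{1,n}},
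\]
and it tends to one when a common jump is present. Their main result, Theorem 3.12, gives a consistent bootstrap test with asymptotic level $\alpha$ for $k=2$. It requires exogenous times with mesh $o_\PP(n^{-1/2})$, convergence of several quadratic functionals of the scheme, convergence in law of the local pattern of intervals, and local homogeneity of that pattern. In addition, the volatility must be an It\^o semimartingale and the limit of $\Phi_{2,n}$ under the alternative must differ from one.

For general stopping times, laws of large numbers are due to \cite{MV18,MV19}. The central limit theorems for asynchronous data with jumps in \cite{BV15} and \cite{MV18} again assume exogeneity. Endogenous times have been treated for other statistics and particular mechanisms: by \cite{VZ17} for realized variance at hitting times, and by \cite{G26} for jump functionals on synchronous grids defined by an adapted recursion.

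We show that a vanishing mesh is the only assumption on the observation times which the testing problem needs. Keep the first observation of each component in every cell of a grid whose spacing is of larger order than the mesh, however slightly. Then a studentized version of $\Phi_{k,n}$ gives a test with asymptotic level $\alpha$ which is consistent against the whole alternative (Theorem \ref{thm:main}). This holds for every $k\ge2$, for jumps of any activity and for c\`adl\`ag volatility. The level statement needs the volatility to be non-degenerate at some common jump. No bootstrap is involved.

Often the thinning can be omitted. This is so for sampling intensities which depend on the process. It is also so for exogenous schemes whose intervals $\I$ satisfy $\sum|\I|^{4/3}=O_\PP(n^{-1/3})$ and $\max|\I|=o_\PP(n^{-1/4})$ and are typically not of smaller order than $1/n$. This class contains all schemes admitted by \cite{MV17}, and both exponents are optimal. On the other hand, there are stopping times for which the statistic computed from all observations equals one under both hypotheses. The main tool is a pathwise bound for $V_{k,n}-k^2V_{1,n}$ by sums whose moments can be estimated by optional stopping, so that we need not condition on the observation times. All our results are asymptotic, and we do not study finite samples.

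Section \ref{sec:all} develops the test based on all observations. Section \ref{sec:arb} treats arbitrary schemes and contains the counterexamples. The proofs are given in Section \ref{sec:proofs}, with the technical estimates deferred to the appendix in Section \ref{sec:app}.

\section{A test based on all observations}\label{sec:all}

\subsection{Settings and test statistic}

On a filtered space $(\Omega,\F,(\F_t),\PP)$ satisfying the usual conditions let $X=(X^{(1)},X^{(2)})^*$ be given by
\begin{multline*}
X_t=X_0+\int_0^tb_s\,ds+\int_0^t\sigma_s\,dW_s+\int_0^t\!\!\int\delta(s,z)\one_{\{\|\delta(s,z)\|\le1\}}(\mu-\nu)(ds,dz)\\
+\int_0^t\!\!\int\delta(s,z)\one_{\{\|\delta(s,z)\|>1\}}\mu(ds,dz).
\end{multline*}
Here $W$ is a two-dimensional $(\F_t)$-Brownian motion and $\mu$ is an $(\F_t)$-Poisson random measure with compensator $\nu=ds\otimes\lambda(dz)$. The coefficients $b,\sigma$ are progressively measurable and $\delta$ is predictable. We put $c=\sigma\sigma^*$. For a fixed $T>0$ the null hypothesis and the alternative are the events
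\[
\Omega_T^{(CoJ)}=\{\Delta X^{(1)}_s\Delta X^{(2)}_s\ne0\text{ for some }s\le T\},\qquad \Omega_T^{(nCoJ)}=\Omega\setminus\Omega_T^{(CoJ)}.
\]

The $n$-th observation scheme $\pi_n$ consists of finite stopping times $0=t^{(l)}_0<t^{(l)}_1<\dots$, increasing to infinity, at which $X^{(l)}$ is observed, $l=1,2$. We suppress their dependence on $n$. The mesh is $|\pi_n|_T=\max_{l,i}(t^{(l)}_i\wedge T-t^{(l)}_{i-1}\wedge T)$. We call the scheme \emph{exogenous} if it is $\F_0$-measurable. This covers times independent of $X$ and its components, which can be included in $\F_0$ on the product space used by \cite{MV17}.

\begin{condition}\label{cond:X}
The process $b$ is locally bounded and $\sigma$ is c\`adl\`ag. We have $\|\delta(s,z)\|\le\Gamma_s\gamma(z)$ with $\Gamma$ locally bounded and $\gamma\ge0$ deterministic, bounded and in $L^2(\lambda)$. Finally, $|\pi_n|_T\toP0$.
\end{condition}

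If $i\ge1$ and $t^{(l)}_i\le T$, let $\I^{(l)}_i=(t^{(l)}_{i-1},t^{(l)}_i]$ and let $\Delta^{(l)}_iX$ be the increment of $X^{(l)}$ over this interval. For all other $i\in\mathbb Z$ set $\I^{(l)}_i=\emptyset$ and $\Delta^{(l)}_iX=0$. With $\I^{(l)}_{i,k}=\bigcup_{u=0}^{k-1}\I^{(l)}_{i-u}$ and $\Delta^{(l)}_{i,k}X=\sum_{u=0}^{k-1}\Delta^{(l)}_{i-u}X$ define
\[
V_{k,n}=\sum_{i,j\in\mathbb Z}(\Delta^{(1)}_{i,k}X)^2(\Delta^{(2)}_{j,k}X)^2\one_{\{\I^{(1)}_{i,k}\cap\I^{(2)}_{j,k}\ne\emptyset\}}.
\]
Apart from the treatment of the two ends of $[0,T]$, this is the functional of \cite{MV17}. We fix $k\ge2$ and work with
\[
D_n=V_{k,n}-k^2V_{1,n}=k^2V_{1,n}(\Phi_{k,n}-1).
\]
The test uses positive $\F_0$-measurable tuning variables $h_n$ with
\begin{equation}\label{eq:h}
h_n\toP0,\qquad |\pi_n|_T=o_\PP(h_n).
\end{equation}
The same requirement is placed on the bandwidth in \cite{MV17}. A deterministic sequence with \eqref{eq:h} always exists, and for exogenous times one may take $h_n=|\pi_n|_T^{1/2}$.

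\subsection{Consistency}

Under Condition \ref{cond:X}, Theorem 3.3 of \cite{MV19} gives
\begin{equation}\label{eq:lln}
V_{1,n}\toP\sum_{s\le T}(\Delta X^{(1)}_s\Delta X^{(2)}_s)^2 .
\end{equation}
Our first result supplies a rate when the limit is zero, with no further assumption.

\begin{theorem}\label{thm:cons}
Assume Condition \ref{cond:X} and \eqref{eq:h}, and let $\theta\in(0,1)$. On $\Omega_T^{(nCoJ)}$ we have
\[
V_{1,n}=o_\PP(h_n)\qquad\text{and}\qquad V_{1,n}=o_\PP(|\pi_n|_T^\theta).
\]
Hence the rule which decides for a common jump if and only if $V_{1,n}>|\pi_n|_T^\theta$ errs with probability tending to zero.
\end{theorem}

This rule uses the data only and separates the hypotheses for every scheme. It does not come with a null distribution, which is the subject of the next subsection.

\subsection{Central limit theorem}\label{sec:clt}

The lengths of the intervals around a jump are observed. Instead of estimating their law, we insert them into the variance of $D_n$.

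To estimate $c$ we use truncated increments in the spirit of \cite{Man09}. Let $\widetilde X^{(l)}_m$ be the last observation of $X^{(l)}$ at or before $mh_n$. Let $\zeta_m$ be the Euclidean projection of $\widetilde X_m-\widetilde X_{m-1}$ onto the closed ball of radius $h_n^{1/3}$ around zero. With $m$ restricted to $0<mh_n\le T$, put
\[
\hat c_n(s,-)=h_n^{-1/4}\sum_{s-h_n^{1/4}<mh_n\le s}\zeta_m\zeta_m^*,\qquad
\hat c_n(s,+)=h_n^{-1/4}\sum_{s<mh_n\le s+h_n^{1/4}}\zeta_m\zeta_m^*.
\]
Let $w^{(l)}_i=\sum_{0<|u|<k}(k-|u|)\one_{\I^{(l)}_{i+u}}$. If $\I^{(1)}_i\cap\I^{(2)}_j\neq\emptyset$, set $s_{ij}=t^{(1)}_i\wedge t^{(2)}_j$ and, for $J\in\R^2$ and matrices $c^\pm$,
\[
v_{ij}(J,c^-,c^+)=4k^2J_1^2J_2^2\Big(\int_0^{s_{ij}}\mathbf w^*c^-\mathbf w\,dt+\int_{s_{ij}}^T\mathbf w^*c^+\mathbf w\,dt\Big),\qquad
\mathbf w=\big(J_2w^{(1)}_i,J_1w^{(2)}_j\big)^*.
\]
For fixed $\beta>0$ and $\varpi\in(0,1/4]$ the variance estimator is
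\[
\hat v_n=\sum_{\I^{(1)}_i\cap\I^{(2)}_j\neq\emptyset}
v_{ij}\big((\Delta^{(1)}_iX,\Delta^{(2)}_jX),\hat c_n(s_{ij},-),\hat c_n(s_{ij},+)\big)
\one_{\{|\Delta^{(1)}_iX|\wedge|\Delta^{(2)}_jX|>\beta h_n^\varpi\}}.
\]

The assumptions on the scheme involve a typical spacing $r_n$, which the statistician need not know. For $q\in\mathbb N$ consider the Poisson process $\mu([0,t]\times\{1/q<\gamma\le1/(q-1)\})$, and arrange the successive jump times of all these processes in one sequence $(S_p)$. It contains all jump times of $X$. Each $S_p$ is independent of $\F_0$ and has a bounded density. For $s>0$ define $i_l(s)$ by $t^{(l)}_{i_l(s)-1}<s\le t^{(l)}_{i_l(s)}$, and set
\begin{gather*}
\Lambda_n(s)=\sum_{l=1,2}\ \sum_{0<|j|<k}|\I^{(l)}_{i_l(s)+j}|,\qquad
Z_n(s)=r_n^{-1}\big(t^{(l)}_{i_l(s)+j}-s\big)_{-k\le j<k,\ l=1,2},\\
B_n(s)=\big(r_n^{-1/2}(W_{(s+r_nu)\vee0}-W_s)\big)_{u\in\R}.
\end{gather*}
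We let $Z_n(s)=0$ if one of the indices is negative or one of the times exceeds $T$.

\begin{condition}\label{cond:S}
There are positive $\F_0$-measurable variables $r_n\toP0$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For every $\varepsilon>0$ there are $\F_0$-measurable partitions $0=u_0<\dots<u_M=T$, depending on $n$, such that
\[
\sum_m(u_m-u_{m-1})^{4/3}=O_\PP(r_n^{1/3}),\qquad\max_m(u_m-u_{m-1})=o_\PP(r_n^{1/4})
\]
and $\liminf_n\PP(E_n)\ge1-\varepsilon$. Here $E_n$ is the event that every cell $(u_{m-1},u_m]$ with $m<M$ contains an observation time of each component.
\item $\lim_{\eta\to0}\limsup_n\PP(S_p<T,\ \Lambda_n(S_p)<\eta r_n)=0$ for every $p$.
\item For all $P\in\mathbb N$ and $A>0$, all bounded random variables $Y$, all bounded Lipschitz functions $g$ and all bounded continuous functions $f$ on $C([-A,A],\R^2)^P$,
\begin{equation}\label{eq:indep}
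\E\Big[Y\,g\big((Z_n(S_p))_{p\le P}\big)\Big(f\big((B_n(S_p))_{p\le P}\big)-\E f(B)\Big)\Big]\to0,
\end{equation}
where $B$ consists of $P$ independent two-sided Brownian motions in $\R^2$.
\end{enumerate}
\end{condition}

Part (i) limits long gaps and part (ii) excludes tight clusters of observations next to a jump. Part (iii) lets the times depend on the process, but not on its microscopic Brownian fluctuations at the jumps. No quantity derived from the scheme has to converge.

Let $\Omega_T^*$ be the event that there is a common jump $J=\Delta X_s$ at some $s<T$ for which
\[
y^*c_{s-}y>0\quad\text{and}\quad y^*c_sy>0\qquad\text{for all }y=(J_2w_1,J_1w_2)^*\ne0\text{ with }w_1,w_2\ge0 .
\]
If $c_{s-}$ and $c_s$ are invertible at the common jumps, then $\Omega_T^*=\Omega_T^{(CoJ)}$ almost surely.

\begin{theorem}\label{thm:clt}
Assume Conditions \ref{cond:X} and \ref{cond:S} and \eqref{eq:h}. For every event $F\subset\Omega_T^*$ with $\PP(F)>0$, the law of $D_n/\sqrt{\hat v_n}$ under $\PP(\,\cdot\,|F)$ converges to $\mathcal N(0,1)$. The same holds, without Condition \ref{cond:S}(ii), for every event $F$ of positive probability on which $r_n=O_\PP(\hat v_n)$.
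\end{theorem}

In other words, the convergence is stable and the limit is independent of $\F$.

\begin{remark}
A restriction such as $\Omega_T^*$ is also implicit in \cite{MV17}. If $N$ is a Poisson process and $X=(N+W^{(1)},N-W^{(1)})^*$ is observed synchronously, the limit in their Theorem 3.8 is zero.
\end{remark}

\begin{example}\label{ex:exo}
An exogenous scheme satisfies Condition \ref{cond:S} as soon as
\begin{gather}
\sum_{l,i}(t^{(l)}_i\wedge T-t^{(l)}_{i-1}\wedge T)^{4/3}=O_\PP(r_n^{1/3}),\qquad|\pi_n|_T=o_\PP(r_n^{1/4}),\label{eq:exo1}\\
\lim_{\eta\to0}\limsup_n\int_0^T\PP(\Lambda_n(s)<\eta r_n)\,ds=0.\label{eq:exo2}
\end{gather}
The schemes in Theorem 3.12 of \cite{MV17} satisfy both with $r_n=1/n$, for every $k$.
\end{example}

\begin{example}\label{ex:cox}
Let $\vartheta^{(1)},\vartheta^{(2)}$ be adapted c\`adl\`ag processes with $\inf_{t\le T}\vartheta^{(l)}_t>0$ almost surely. They may be functions of $X$ and $\sigma$ and may jump together with $X$. Let $\mathfrak p_n^{(1)},\mathfrak p_n^{(2)}$ be $\F_0$-measurable Poisson measures on $(0,\infty)^2$ with intensity $n\,dt\,dy$, jointly independent of $(\mu,\vartheta^{(1)},\vartheta^{(2)})$. Observe $X^{(l)}$ at $t\le T$ whenever $\mathfrak p^{(l)}_n$ has an atom $(t,y)$ with $y\le\vartheta^{(l)}_{t-}$. The observations then arrive with intensity $n\vartheta^{(l)}_{t-}$, and Condition \ref{cond:S} holds with $r_n=1/n$.
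\end{example}

\subsection{Testing procedure}

Let $\alpha\in(0,1)$ and let $z$ be the $(1-\alpha/2)$-quantile of $\mathcal N(0,1)$. We reject the hypothesis of a common jump on
\begin{equation}\label{eq:crit}
\mathcal C_n=\big\{|D_n|\ge z\sqrt{\hat v_n}\big\}.
\end{equation}
For $V_{1,n}>0$ this means $|\Phi_{k,n}-1|\ge z\sqrt{\hat v_n}/(k^2V_{1,n})$.

\begin{theorem}\label{thm:test}
Under Condition \ref{cond:X} and \eqref{eq:h},
\begin{equation}\label{eq:power}
\PP(\mathcal C_n|F)\to1\qquad\text{for all }F\subset\Omega_T^{(nCoJ)}\text{ with }\PP(F)>0.
\end{equation}
If Condition \ref{cond:S} holds as well, then
\begin{equation}\label{eq:level}
\PP(\mathcal C_n|F)\to\alpha\qquad\text{for all }F\subset\Omega_T^*\text{ with }\PP(F)>0.
\end{equation}
\end{theorem}

Our threshold is higher than that of \cite{MV17}, who allow exponents up to $1/2$. By Theorem \ref{thm:cons} it makes the critical value vanish under the alternative with probability tending to one. This is why \eqref{eq:power} needs no limit theorem for $\Phi_{k,n}$ on $\Omega_T^{(nCoJ)}$.

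\section{A test for arbitrary observation schemes}\label{sec:arb}

\subsection{Testing procedure}

Condition \ref{cond:S} can always be enforced by discarding observations. We use one of two rules, applied to each component separately.
\begin{enumerate}[label=(T\arabic*)]
\item Take deterministic $d_n\to0$ with $|\pi_n|_T=o_\PP(d_n)$. Keep the first observation in each interval $[md_n,(m+1)d_n)$, $m\ge0$.
\item If the scheme is exogenous, let $H_n=\sum_{l,i}(t^{(l)}_i\wedge T-t^{(l)}_{i-1}\wedge T)^2$ and fix $a>0$. Starting from time zero, keep an observation if it comes at least $aH_n$ after the last one kept.
\end{enumerate}
Denote the thinned scheme by $\bar\pi_n$. The following is our main result.

\begin{theorem}\label{thm:main}
Assume only Condition \ref{cond:X}. Then $\bar\pi_n$ satisfies Condition \ref{cond:S}, with $r_n=d_n$ under {\upshape(T1)} and $r_n=H_n$ under {\upshape(T2)}. Hence, for every $k\ge2$ and every $h_n$ which satisfies \eqref{eq:h} for $\bar\pi_n$, the test \eqref{eq:crit} computed from $\bar\pi_n$ has asymptotic level $\alpha$ in the sense of \eqref{eq:level} and is consistent in the sense of \eqref{eq:power}.
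\end{theorem}

Rule (T1) applies to all stopping times, and one may take $h_n=\sqrt{d_n}$. Like the test of \cite{MV17}, it needs a sequence which is known to dominate the mesh. Rule (T2) with $h_n=|\bar\pi_n|_T^{1/2}$ needs no such knowledge. It also loses nothing in the rate, since $H_n$ is of order $1/n$ in their setting.

\subsection{Sharpness}

Three questions remain: whether the thinning is needed at all, whether its scale can be reduced, and whether \eqref{eq:exo1} can be relaxed. One process answers all three.

\begin{proposition}\label{prop:sharp}
Let $T=1$ and $X=W+(N,N)^*$ with a standard Poisson process $N$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item There are schemes with $|\pi_n|_1\le1/n$ and $\PP(\Phi_{k,n}=1)\to1$. For them, every test which rejects when $|\Phi_{k,n}-1|$ exceeds a non-negative critical value has asymptotic power zero.
\item Let $d_n=1/n$. For every $\varepsilon>0$ there are schemes with $|\pi_n|_1\le\varepsilon d_n$ such that, after thinning as in {\upshape(T1)}, $\lim_n\PP(\mathcal C_n|N_1=1)>\alpha$.
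\item Let $r_n=1/n$. There are deterministic schemes with \eqref{eq:exo2}, mesh $o(n^{-1/4})$ and $\sum_{l,i}|\I^{(l)}_i|^p=O(n^{1-p})$ for all $p\in[1,4/3)$ for which $\PP(\mathcal C_n)\to1$. Moreover, \eqref{eq:level} can fail if $o_\PP(r_n^{1/4})$ is replaced by $O_\PP(r_n^{1/4})$ in \eqref{eq:exo1}.
\end{enumerate}
\end{proposition}

That an interval of length $n^{-1/4}$ disturbs the central limit theorem for fourth powers was also observed in Section 3 of \cite{G26}.

\section{Structure of the proofs}\label{sec:proofs}

By localization \citep[Section 4.4.1]{JP12} we assume that $b,\sigma,\Gamma$ are bounded. This changes neither $W$, $\mu$ nor the observation times, so Condition \ref{cond:S} is unaffected. We write $\E_0=\E[\,\cdot\,|\F_0]$ and denote constants by $K$, or by $K_q$ if they depend on $q$.

We use the standard decomposition $X=X_0+B(q)+C+M(q)+N(q)$, $q\in\mathbb N$, where
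\[
C=\int_0^\cdot\sigma\,dW,\qquad M(q)=(\delta\one_{\{\gamma\le1/q\}})\star(\mu-\nu),\qquad N(q)=(\delta\one_{\{\gamma>1/q\}})\star\mu .
\]
The drift $B(q)$ is $K_q$-Lipschitz. The predictable brackets of $M(q)$ have densities bounded by $Ke_q$, where $e_q=\int_{\{\gamma\le1/q\}}\gamma^2d\lambda\to0$. Likewise, $X-X_0$ is the sum of a $K$-Lipschitz process and the martingale $C+\delta\star(\mu-\nu)$, whose brackets have bounded densities.

Let $\mathcal P_q$ be the finite set of those $p$ for which $S_p<T$ and the corresponding atom of $\mu$ lies in $\{\gamma>1/q\}$. Let $(\G^q_t)$ be the filtration obtained by adding to $\F_0$ the restriction of $\mu$ to $\{\gamma>1/q\}$. By Proposition 2.1.10 of \cite{JP12}, $W$ remains a Brownian motion in this filtration, and $C$ and $M(q')$, $q'\ge q$, remain martingales given by the same integrals.

Write $x_i=\Delta^{(1)}_iX$ and $y_j=\Delta^{(2)}_jX$. Expanding the squares gives
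\begin{equation}\label{eq:kappa}
D_n=\sum_{i,i',j,j'}\kappa(i,i',j,j')\,x_ix_{i'}y_jy_{j'},
\end{equation}
where the indices run over non-empty intervals. The coefficient $\kappa$ is the number of pairs $(u,u')$ such that $\I^{(1)}_{u,k}\supset\I^{(1)}_i\cup\I^{(1)}_{i'}$ and $\I^{(2)}_{u',k}\supset\I^{(2)}_j\cup\I^{(2)}_{j'}$ overlap, reduced by $k^2$ if $i=i'$, $j=j'$ and $\I^{(1)}_i\cap\I^{(2)}_j\ne\emptyset$. Thus $0\le\kappa\le k^2$, and $\kappa=0$ unless $|i-i'|,|j-j'|<k$. If $\I^{(1)}_i\cap\I^{(2)}_j\ne\emptyset$, then
\begin{equation}\label{eq:kappa2}
\kappa(i,i,j,j)=0,\qquad\kappa(i,i+u,j,j)=\kappa(i,i,j,j+u)=k(k-|u|)\quad\text{for }0<|u|<k.
\end{equation}
For an interval $\U$ and a two-dimensional process $Y$ put
\begin{gather*}
Q^{(l)}(Y,\U)=\sum_{i:\,\I^{(l)}_i\subset\U}(\Delta^{(l)}_iY)^2,\qquad Q=Q^{(1)}+Q^{(2)},\\
\Theta(\U)=\sum_{l=1,2}\ \sum_{i:\,\emptyset\ne\I^{(l)}_i\subset\U}(\Delta^{(l)}_iX)^2\,Q\big(X,\U\cap(t^{(l)}_i,\infty)\big).
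\end{gather*}
The sum $\Theta(\U)$ contains only products over disjoint intervals. The next two lemmas hold for all stopping times.

\begin{lemma}\label{lem:path}
The absolute values of those terms of \eqref{eq:kappa} whose four intervals lie in $\U$ sum to at most $KQ(X,\U)\Theta(\U)^{1/2}$.
\end{lemma}

\begin{lemma}\label{lem:mom}
If $\U=(u,v]\subset(0,T]$ has $\F_0$-measurable endpoints, then
\[
\E_0Q(M(q),\U)\le Ke_q|\U|,\quad\E_0\big[Q(B(q)+C,\U)^2\big]\le K_q|\U|^2,\quad\E_0\Theta(\U)\le K|\U|^2 .
\]
If the endpoints are $\G_0^q$-measurable, then $\E[Q(X-N(q),\U)|\G^q_0]\le K_q|\U|$.
\end{lemma}

\begin{lemma}\label{lem:spot}
Under Condition \ref{cond:X} and \eqref{eq:h} we have $\sup_{s\le T}\|\hat c_n(s,\pm)\|=O_\PP(1)$. If $S$ and $s_n$ are random times with $|s_n-S|\le|\pi_n|_T$, then $\hat c_n(s_n,-)\toP c_{S-}$ and $\hat c_n(s_n,+)\toP c_S$ on $\{0<S<T\}$.
\end{lemma}

These lemmas reduce $D_n$ and $\hat v_n$ to the large jumps. For $p\in\mathcal P_q$ abbreviate $S=S_p$, $J=\Delta X_S$ and $i_l=i_l(S)$, and let $W(\I)$ be the increment of $W$ over $\I$. Set
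\[
L_{n,p}=2kJ_1J_2\sum_{l=1,2}J_{3-l}\sum_{j=1}^{k-1}(k-j)\Big(\sigma_{S-}W(\I^{(l)}_{i_l-j})+\sigma_SW(\I^{(l)}_{i_l+j})\Big)^{(l)}
\]
and $v_{n,p}=v_{i_1i_2}(J,c_{S-},c_S)$. The latter is defined with probability tending to one. Let $L_n(q)$ and $v_n(q)$ be the sums of these variables over $p\in\mathcal P_q$.

\begin{proposition}\label{prop:exp}
Assume Conditions \ref{cond:X} and \ref{cond:S}(i) and \eqref{eq:h}. Then $(Z_n(S_p))_n$ is tight for each $p$, and for every $\eta>0$
\[
\lim_{q\to\infty}\limsup_{n\to\infty}\PP\Big(\frac{|D_n-L_n(q)|}{\sqrt{r_n}}+\frac{|\hat v_n-v_n(q)|}{r_n}>\eta\Big)=0 .
\]
\end{proposition}

Finally, Condition \ref{cond:S}(iii) will be checked by a variant of the argument for stable convergence at jump times in Section 4.3 of \cite{JP12}. Let $\G=\F_0\vee\sigma(\mu)$.

\begin{lemma}\label{lem:mix}
For any positive $\F_0$-measurable $r_n\toP0$, the convergence \eqref{eq:indep} holds if $g((Z_n(S_p))_{p\le P})$ is replaced by uniformly bounded $\G$-measurable variables $g_n$.
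\end{lemma}

These five statements are proved in Section \ref{sec:app}.

\subsection{Proofs for Section \ref{sec:all}}

\begin{proof}[Proof of Theorem \ref{thm:cons}]
\textit{Step 1.} We first remove the common jumps from the model. Let $\mathcal A$ be the predictable set $\{\delta^{(1)}\delta^{(2)}\ne0\}$, with sections $\mathcal A_s$. The components of the martingale $\bar X=C+(\delta\one_{\mathcal A^c})\star(\mu-\nu)$ never jump together. For $\tau=\inf\{t:\one_{\mathcal A}\star\mu_t>0\}$ we have
\[
\E\int_0^\tau\lambda(\mathcal A_s)\,ds=\E[\one_{\mathcal A}\star\mu_\tau]\le1 .
\]
On $\Omega_T^{(nCoJ)}$ we have $\one_{\mathcal A}\star\mu_T=0$ and $\tau\ge T$. On this event, therefore, $X_t-\bar X_t=X_0+\int_0^t\bar b_s\,ds$ for $t\le T$, where $\bar b_s$ differs from $-\int_{\mathcal A_s}\delta(s,z)\lambda(dz)$ by a bounded term. The Cauchy--Schwarz inequality gives $\|\bar b_s\|^2\le K(1+\lambda(\mathcal A_s))$. So $R=\int_0^T\|\bar b_s\|^2ds$ is almost surely finite on $\Omega_T^{(nCoJ)}$, and there
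\begin{equation}\label{eq:drift}
Q^{(l)}(X,\U)\le2Q^{(l)}(\bar X,\U)+2R|\U|.
\end{equation}

\textit{Step 2.} Let $\U=(u,v]$ have $\F_0$-measurable endpoints. For $t\in[u,v]$ let $\bar Q^{(l)}_t$ be the sum of the squared increments of $\bar X^{(l)}$ over the intervals $(t^{(l)}_{i-1},t^{(l)}_i]\cap(u,t]$. Then $Q^{(l)}(\bar X,\U)\le\bar Q^{(l)}_v$ and $\E_0\bar Q^{(l)}_t\le K|\U|$. By It\^o's formula,
\[
d\bar Q^{(l)}_t=2\xi^{(l)}_td\bar X^{(l)}_t+d[\bar X^{(l)}]_t,\qquad
\xi^{(l)}_t=\bar X^{(l)}_{t-}-\bar X^{(l)}_{t^{(l)}_{i-1}\vee u}\quad\text{for }t\in(t^{(l)}_{i-1},t^{(l)}_i],
\]
and $(\xi^{(l)}_t)^2\le\bar Q^{(l)}_{t-}$. Since there are no common jumps, $d[\bar Q^{(1)},\bar Q^{(2)}]_t=4\xi^{(1)}_t\xi^{(2)}_tc^{12}_t\,dt$. Hence $\bar Q^{(1)}\bar Q^{(2)}$ is a local martingale plus a drift with density at most $K(\bar Q^{(1)}_{t-}+\bar Q^{(2)}_{t-})$. Stopping and Fatou's lemma yield
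\begin{equation}\label{eq:prod}
\E_0\big[Q^{(1)}(\bar X,\U)Q^{(2)}(\bar X,\U)\big]\le K|\U|^2 .
\end{equation}

\textit{Step 3.} For $\F_0$-measurable $d\in(0,T]$ let $\U_m=((m-2)d,(m+1)d]\cap(0,T]$ and
\[
\Sigma_n(d)=\sum_{m=1}^{\lceil T/d\rceil}\big(Q^{(1)}(\bar X,\U_m)+d\big)\big(Q^{(2)}(\bar X,\U_m)+d\big).
\]
By \eqref{eq:prod} we have $\E_0\Sigma_n(d)\le Kd$, whatever the mesh is. If $|\pi_n|_T\le d$, any two overlapping observation intervals lie in a common $\U_m$. Thus \eqref{eq:drift} gives
\[
V_{1,n}\le K(1+R)^2\Sigma_n(d)\qquad\text{on }\Omega_T^{(nCoJ)}\cap\{|\pi_n|_T\le d\}.
\]
The choice $d=(\varepsilon h_n)\wedge T$ with $\varepsilon$ arbitrarily small proves the first claim. For the second, let $\theta<\theta'<1$. The variables $\sum_{j\ge0}2^{j\theta'}\Sigma_n(T2^{-j})$ have bounded expectations. Choosing $j$ with $T2^{-j-1}<|\pi_n|_T\le T2^{-j}$, we get $V_{1,n}=O_\PP(|\pi_n|_T^{\theta'})$ on $\Omega_T^{(nCoJ)}$. The last claim now follows from \eqref{eq:lln}.
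\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
\textit{Step 1.} Let $\varphi$ be Lipschitz with compact support, let $\bar\varphi$ be its integral with respect to $\mathcal N(0,1)$, and let $\eta>0$. The function
\[
G(x,v)=\big((v/\eta-1)^+\wedge1\big)\big(\varphi(x/\sqrt v)-\bar\varphi\big),
\]
read as zero for $v\le\eta$, is bounded and uniformly continuous on $\R\times[0,\infty)$. We claim that for every event $F$ and every $q$
\begin{equation}\label{eq:G}
\E\big[\one_FG\big(L_n(q)/\sqrt{r_n},v_n(q)/r_n\big)\big]\to0 .
\end{equation}
As $\mathcal P_q$ is finite, we may assume that $F\subset\{\mathcal P_q\subset\{1,\dots,P\}\}$ for some $P$. Put
\[
\xi=\big(\one_F,(\one_{\{p\in\mathcal P_q\}}\Delta X_{S_p},\sigma_{S_p-},\sigma_{S_p})_{p\le P}\big),\quad Z_n=(Z_n(S_p))_{p\le P},\quad B_n=(B_n(S_p))_{p\le P}.
\]
On $F$, outside an event of vanishing probability,
\[
L_n(q)/\sqrt{r_n}=\Psi(\xi,Z_n,B_n),\qquad v_n(q)/r_n=\Upsilon(\xi,Z_n)
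\]
with continuous functions $\Psi,\Upsilon$ which do not depend on $n$. Here $\Psi$ is a linear combination of increments of the paths $B_n$ between entries of $Z_n$. By the definition of $v_{ij}$, for fixed values of $\xi$ and $Z$ and for Brownian motions $B$, the variable $\Psi(\xi,Z,B)$ is centred normal with variance $\Upsilon(\xi,Z)$.

The triples $(\xi,Z_n,B_n)$ are tight by Proposition \ref{prop:exp} and \eqref{eq:indep}. Apply \eqref{eq:indep} with bounded continuous functions of $\xi$ as $Y$. It shows that in every subsequential limit $(\xi,Z,B)$ the Brownian motions $B$ are independent of $(\xi,Z)$. So $G(\Psi,\Upsilon)$ has conditional mean zero given $(\xi,Z)$, which proves \eqref{eq:G}.

\textit{Step 2.} Proposition \ref{prop:exp} and \eqref{eq:G} give $\E[\one_FG(D_n/\sqrt{r_n},\hat v_n/r_n)]\to0$. If $r_n=O_\PP(\hat v_n)$ on $F$, we let $\eta\to0$ and obtain $\E[\varphi(D_n/\sqrt{\hat v_n})|F]\to\bar\varphi$. This is the second assertion.

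\textit{Step 3.} On $\Omega_T^*$ the jump in the definition of this event occurs at some $S_p$. By compactness of $\{w\in[0,\infty)^2:\|w\|=1\}$ there is a random $\rho>0$, not depending on $n$, such that
\[
v_{n,p}\ge\rho\int_0^T\big((w^{(1)}_{i_1})^2+(w^{(2)}_{i_2})^2\big)dt\ge\rho\Lambda_n(S_p).
\]
Moreover, $p\in\mathcal P_q$ for large $q$. Condition \ref{cond:S}(ii) and Proposition \ref{prop:exp} thus give $r_n=O_\PP(\hat v_n)$ on $\Omega_T^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
If $h_n\le1$ and $\hat v_n\ne0$, then $V_{1,n}>\beta^4h_n^{4\varpi}\ge\beta^4h_n$. By Theorem \ref{thm:cons}, $\PP(\Omega_T^{(nCoJ)}\cap\{\hat v_n\ne0\})\to0$. This proves \eqref{eq:power}, and \eqref{eq:level} follows from Theorem \ref{thm:clt}.
\end{proof}

\begin{proof}[Proof of the claims in Example \ref{ex:exo}]
For (i) use the refresh times \citep{BN11}
\[
u_m=T\wedge\max_l\min\{t^{(l)}_i:t^{(l)}_i>u_{m-1}\}.
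\]
Then $E_n=\Omega$. Each cell lies in an interval $(t^{(l)}_{i-1}\wedge T,t^{(l)}_i\wedge T]$ with the same right endpoint, so \eqref{eq:exo1} gives (i). Part (ii) follows from \eqref{eq:exo2}, because $S_p$ is independent of $\F_0$ and has a bounded density. Part (iii) is Lemma \ref{lem:mix}.

The conditions of \cite{MV17} include $|\pi_n|_T=o_\PP(n^{-1/2})$ and the convergence of $n$ times the sum of the products of the lengths of overlapping intervals. Every interval is covered by the intervals of the other component which overlap it. Hence $H_n=O_\PP(1/n)$, with $H_n$ as in (T2). For any scheme, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\sum_{l,i}(t^{(l)}_i\wedge T-t^{(l)}_{i-1}\wedge T)^{4/3}\le(2T)^{2/3}H_n^{1/3},\qquad\text{and}\qquad|\pi_n|_T\le H_n^{1/2},
\end{equation}
so \eqref{eq:exo1} holds. Their Condition 3.7 implies that $n$ times the total length of the four intervals adjacent to those containing a uniformly distributed time converges in law to a strictly positive variable. This gives \eqref{eq:exo2}.
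\end{proof}

\begin{proof}[Proof of the claim in Example \ref{ex:cox}]
Choose $a>0$ such that both intensities stay above $a$ on $[0,T]$ with probability at least $1-\varepsilon$. The atoms with $y\le a$ form an exogenous Poisson scheme, for which $\E H_n=O(1/n)$. By \eqref{eq:holder} its refresh times verify (i). In particular, $Z_n(S_p)$ is tight.

Consider the atoms of $\mathfrak p_n^{(1)}$ in $[S_p-A/n,S_p+A/n]\times(0,a']$. The probability that two of them are less than $\eta/n$ apart in time is at most $2Aa'^2\eta$. Since $Z_n(S_p)$ is tight and $\sup_{t\le T}\vartheta^{(1)}_t<\infty$, part (ii) follows.

For (iii), let $\tilde\vartheta$ be a function of $(\mu,\vartheta^{(1)},\vartheta^{(2)})$ with finitely many values and positive entries which, with probability at least $1-\varepsilon$, approximates all $\vartheta^{(l)}_{S_p-}$ and $\vartheta^{(l)}_{S_p}$ with $p\le P$ and $S_p<T$ to within $\varepsilon$. Define $\widetilde Z_n(S_p)$ by using these constant levels before and after $S_p$. The probability of an atom within $A/n$ of $S_p$ whose height is within $2\varepsilon$ of the relevant level is at most $KA\varepsilon$. By tightness and the c\`adl\`ag property, $\limsup_n\PP(Z_n(S_p)\ne\widetilde Z_n(S_p))\to0$ as $\varepsilon\to0$. On each event on which $\tilde\vartheta$ is constant, $\widetilde Z_n(S_p)$ agrees with a $\G$-measurable variable. Include the indicator of this event in $Y$ and apply Lemma \ref{lem:mix}.
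\end{proof}

\subsection{Proofs for Section \ref{sec:arb}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Under (T1), the time kept after $\bar t$ is the first observation time at or after $d_n(\lfloor\bar t/d_n\rfloor+1)$. So the kept times are stopping times. Fix $\varepsilon\in(0,1/2)$ and work on $\{|\pi_n|_T<\varepsilon d_n\}$, whose probability tends to one. There the $m$-th kept time of either component lies in $[md_n,(m+\varepsilon)d_n)$ whenever $(m+1)d_n\le T$. Hence the mesh of $\bar\pi_n$ vanishes, (i) holds with $u_m=(2md_n)\wedge T$, and (ii) holds as well.

The probability that $S_p<T$ lies within $\varepsilon d_n$ of the grid $d_n\mathbb N_0$ is at most $K\varepsilon$. Outside this event and one of vanishing probability, the entries of $Z_n(S_p)$ differ by at most $\varepsilon$ from those for the equidistant scheme $d_n\mathbb N_0$. The latter are $\G$-measurable. As $g$ is Lipschitz and $\varepsilon$ is arbitrary, Lemma \ref{lem:mix} gives (iii).

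Under (T2), cut all intervals off at $T$. The length of an interval of $\bar\pi_n$ exceeds that of the original interval with the same right endpoint by at most $aH_n$. For the sum $\bar H_n$ of the squared new lengths, the Cauchy--Schwarz inequality thus gives
\[
\bar H_n\le2TaH_n+(\bar H_nH_n)^{1/2}.
\]
So $\bar H_n\le KH_n$, and $H_n\le2T|\pi_n|_T\toP0$. Now \eqref{eq:holder} gives \eqref{eq:exo1}. All complete intervals of $\bar\pi_n$ have length at least $aH_n$, which gives \eqref{eq:exo2}. Hence Example \ref{ex:exo} applies. In both cases Theorem \ref{thm:test} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
(a) Let $d=2/(2n+1)$. For $0\le m\le n$ set $\tau_{m,0}=md$ and, for $1\le j\le2k$,
\[
\tau^{(l)}_{m,j}=\inf\{t\ge\tau_{m,j-1}+\eta_n:W^{(l)}_t=W^{(l)}_{md}\},\qquad\tau_{m,j}=\tau^{(1)}_{m,j}\vee\tau^{(2)}_{m,j}.
\]
Observe $X^{(l)}$ at all multiples of $d$ and at those $\tau^{(l)}_{m,j}$ which are smaller than $(m+1)d$. By recurrence and scaling, $(\tau_{m,2k}-md)/\eta_n$ is finite and has a fixed law. We can therefore choose $\eta_n>0$ so small that, with probability tending to one, all the intervals $[md,\tau_{m,2k}]$ are shorter than $d/4$ and contain no jump of $N$.

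On this event the only non-zero increments are those over $(\tau^{(l)}_{m,2k},(m+1)d]$, $m<n$. They are separated by $2k$ zero increments, so the terms of \eqref{eq:kappa} with $i\ne i'$ or $j\ne j'$ vanish. For equal $m$ the intervals of the two components overlap, and $\kappa=0$ by \eqref{eq:kappa2}. For $m<m'$, a $k$-step interval containing the earlier one ends by $\tau_{m+1,k-1}$, and one containing the later one starts after $\tau_{m',k}$. Again $\kappa=0$. Thus $D_n=0$, while $V_{1,n}>0$ almost surely.

(b) Choose an integer $m\ge\max(2,2/\varepsilon)$. Let $S=S_1$ be the first jump time of $N$, and put $t'=(\lceil nS\rceil+k-1)/n$ and $t''=t'+1/(mn)$. Let $\xi'$ be $L_{n,1}/\sqrt{v_{n,1}}$ for the synchronous scheme $\mathbb N_0/n$. Let $\xi''$ be the same variable after $t'$ is moved to $t''$. Observe both components on $\mathbb N_0/(mn)$, but omit $t'$ if $t'<1$ and $|\xi'|<z$. As $\xi'$ is known at time $t'$, these are stopping times, and the mesh is at most $\varepsilon/n$.

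The thinned scheme is $\mathbb N_0/n$, with $t''$ in place of $t'$ if $t'$ was omitted. It satisfies Condition \ref{cond:S}(i) with $r_n=1/n$. By Proposition \ref{prop:exp}, on $\{N_1=1\}$,
\[
D_n/\sqrt{\hat v_n}=\xi'\one_{\{|\xi'|\ge z\}}+\xi''\one_{\{|\xi'|<z\}}+o_\PP(1).
\]
Given $N$, and unless $S$ is within $(k+1)/n$ of $0$ or $1$, the pair $(\xi',\xi'')$ has a fixed non-degenerate normal law with standard marginals. Under this law the limiting rejection probability is $\PP(|\xi'|\vee|\xi''|\ge z)>\alpha$.

(c) Take synchronous times whose first $m_n$ intervals have length $a_n\ge1/n$, with $m_na_n\to0$, and whose other intervals have length $1/n$. Then \eqref{eq:exo2} holds. With probability tending to one, no jump lies in or next to the long intervals and, by L\'evy's modulus of continuity, only intervals containing a jump pass the threshold in $\hat v_n$. So $\hat v_n=O_\PP(1/n)$ by Lemma \ref{lem:spot}.

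Each non-zero term of \eqref{eq:kappa} involves at least two different intervals, and its indices differ by less than $2k$. There are $O(n)$ terms with short intervals only, each of mean absolute value $O(n^{-3/2})$ by independence. There are $O(1)$ terms with both kinds of intervals, each $O_\PP(n^{-1/2})$. Consequently
\[
D_n=a_n^2\,\Xi_{m_n}+O_\PP(n^{-1/2}),\qquad
\Xi_m=\sum_{i,i',j,j'\le m}\kappa(i,i',j,j')\,U_iU_{i'}U'_jU'_{j'},
\]
with independent standard normal $U_i,U'_j$. As $n\to\infty$, the bounds for this remainder and for $\hat v_n$ do not depend on the choice of $a_n$ and $m_n$. We have $\E\,\Xi_m\ge m-1$, because $\kappa\ge0$ and $\kappa(i,i,i+1,i+1)\ge1$, and $\operatorname{Var}\Xi_m\le Km$. Hence $\PP(\Xi_m\ge m/2)\to1$ as $m\to\infty$.

For the first claim take $a_n=n^{-1/4}/\log n$ and $m_n=\lceil\log^3n\rceil$. Then $\sqrt nD_n\toP\infty$, while $m_na_n^p=O(n^{1-p})$ for $p<4/3$. For the second take $a_n=n^{-1/4}$ and $m_n=m$. The first part of \eqref{eq:exo1} holds, and $\liminf_n\PP(\mathcal C_n)\to1$ as $m\to\infty$.
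\end{proof}

\section{Appendix: Proofs of the auxiliary results}\label{sec:app}

\begin{proof}[Proof of Lemma \ref{lem:path}]
All indices refer to intervals in $\U$. Write $Q=Q(X,\U)$, $Q_1=\sum_ix_i^2$ and $\Theta=\Theta(\U)$, and let $i_0$ maximize $|x_i|$. In a pair $i\ne i'$ at least one index differs from $i_0$. The Cauchy--Schwarz inequality therefore gives
\[
\sum_{0<|i-i'|<k}|x_ix_{i'}|\le4k\big(Q_1(Q_1-x_{i_0}^2)\big)^{1/2}
\le4k\Big(\sum_ix_i^2(Q_1-x_i^2)\Big)^{1/2}\le4k(2\Theta)^{1/2}.
\]
Since $\sum_{|j-j'|<k}|y_jy_{j'}|\le2kQ$, the terms with $i\ne i'$ contribute at most $KQ\Theta^{1/2}$. By symmetry, so do those with $j\ne j'$. By \eqref{eq:kappa2}, the remaining non-zero terms are multiples of $x_i^2y_j^2$ with disjoint intervals. They contribute at most $k^2\Theta\le k^2Q\Theta^{1/2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mom}]
Let $\tau$ be a stopping time with $u\le\tau\le v$. Then $Q^{(l)}(Y,(\tau,v])$ is at most the sum of the squared increments of $Y^{(l)}$ along the stopping times $(t^{(l)}_i\vee\tau)\wedge v$. For a Lipschitz process this sum is at most a constant times $|\U|^2$. For a square integrable martingale its $\F_\tau$-conditional mean equals that of $\langle Y^{(l)}\rangle_v-\langle Y^{(l)}\rangle_\tau$. This proves the first bound and, in the filtration $(\G^q_t)$, the last one.

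It also gives $\E[Q(X,(\tau,v])|\F_\tau]\le K|\U|$. Conditioning each summand of $\Theta(\U)$ on $\F_{t^{(l)}_i}$, we get $\E_0\Theta(\U)\le K|\U|\,\E_0Q(X,\U)\le K|\U|^2$. Finally, Burkholder's inequality for the discrete square function yields $\E_0[Q(C,\U)^2]\le K\E_0\|C_v-C_u\|^4\le K|\U|^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:spot}]
Write $h=h_n$. All suprema over $\U$ below run over the intervals $\U\subset(0,T]$ with $|\U|\le h^{1/4}$. As $c$ is bounded and c\`adl\`ag and $|\pi_n|_T=o_\PP(h^{1/4})$, it suffices to show
\begin{equation}\label{eq:unif}
\sup_\U\Big\|\sum_{mh\in\U}\zeta_m\zeta_m^*-\int_\U c_t\,dt\Big\|=o_\PP(h^{1/4}).
\end{equation}
Let $\chi_m=C_{mh}-C_{(m-1)h}$. By Doob's inequality the partial sums of $\chi_m\chi_m^*-\int_{(m-1)h}^{mh}c_t\,dt$ are uniformly $O_\PP(h^{1/2})$. So \eqref{eq:unif} holds with $\chi_m$ in place of $\zeta_m$. By the Cauchy--Schwarz inequality it remains to prove
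\begin{equation}\label{eq:unif2}
\sup_\U\sum_{mh\in\U}\|\zeta_m-\chi_m\|^2=o_\PP(h^{1/4}).
\end{equation}
Fix $\varepsilon\in(0,1)$. Since $\E_0\|\chi_m\|^8\le Kh^4$, with probability tending to one we have both $\max_m\|\chi_m\|\le h^{1/3}$ and $|\pi_n|_T\le\varepsilon h$. The projection is $1$-Lipschitz, so on this event $\|\zeta_m-\chi_m\|^2\le K(\psi_m+\psi_{m-1})$, where $\psi_0=0$ and
\[
\psi_m=h^{2/3}\wedge\Big(\|X_{mh}-X_{(m-1)h}-\chi_m\|^2+\sup_{0\le t\le\varepsilon h}\|X_{(m-\varepsilon)h+t}-X_{(m-\varepsilon)h}\|^2\Big).
\]
The conditional probability that $N(q)$ jumps in $((m-1)h,mh]$ is at most $K_qh$. For $h\le1$ this gives
\[
\E[\psi_m|\F_{(m-1)h}]\le h\big(K(\varepsilon+e_q)+K_qh^{2/3}\big),\qquad\E_0\psi_m^2\le Kh^{5/3}.
\]
By Doob's inequality the partial sums of $\psi_m-\E[\psi_m|\F_{(m-1)h}]$ are uniformly $O_\PP(h^{1/3})$. The left side of \eqref{eq:unif2} is thus at most $h^{1/4}(K(\varepsilon+e_q)+o_\PP(1))$. Let $\varepsilon\to0$ and $q\to\infty$.
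\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exp}]
Fix $\varepsilon$ and the partitions from Condition \ref{cond:S}(i). Since $\varepsilon$ is arbitrary, it suffices to prove the claims on $E_n$. The moment bounds below do not involve this event.

\textit{Step 1.} For $1\le m\le M$ let the \emph{window} $\U_m$ be the union of the existing cells with indices $m-k,\dots,m+k$, and let $\ell_m=|\U_m|$. Then
\begin{equation}\label{eq:ell}
\sum_m\ell_m^{4/3}=O_\PP(r_n^{1/3}),\qquad\sum_m\ell_m^2\le\max_m\ell_m^{2/3}\sum_m\ell_m^{4/3}=o_\PP(r_n^{1/2}).
\end{equation}
An interval $\I^{(l)}_{i,k}$ has at most $k-1$ observation times of $X^{(l)}$ in its interior. On $E_n$ it therefore meets at most $k+1$ cells, and if it meets the $m$-th cell it lies in $\U_m$. In particular, the four intervals of any non-zero term in \eqref{eq:kappa} lie in one window. Similarly, if $s_{ij}$ is in the $m$-th cell, then $\U_m$ contains $\I^{(1)}_i$, $\I^{(2)}_j$ and all intervals which enter $w^{(1)}_i$ and $w^{(2)}_j$. Hence
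\begin{equation}\label{eq:vij}
|v_{ij}((x_i,y_j),c^-,c^+)|\le K(\|c^-\|+\|c^+\|)\,x_i^2y_j^2(x_i^2+y_j^2)\,\ell_m .
\end{equation}

For $p\in\mathcal P_q$ let $\U(p)$ be the union of the windows which contain $S_p$. It is an interval with $\G^q_0$-measurable endpoints. As $S_p$ is independent of $\F_0$ and has a bounded density, $\E_0\sum_m\ell_m^{1/3}\one_{\{S_p\in\U_m\}}$ is at most a constant times $\sum_m\ell_m^{4/3}$. So
\begin{equation}\label{eq:Up}
|\U(p)|=O_\PP(r_n).
\end{equation}
The times which enter $Z_n(S_p)$ lie in the closure of $\U(p)$, which proves tightness.

\textit{Step 2.} Call a window \emph{good} if it contains no $S_p$ with $p\in\mathcal P_q$. Write $Q_m=Q(X,\U_m)$ and $\Theta_m=\Theta(\U_m)$, and let
\[
R_n(q)=\sum_{m:\ \U_m\text{ good}}\big(Q_m\Theta_m^{1/2}+Q_m^{3/2}\ell_m^{1/2}\big).
\]
For a good window, $Q_m\le2Q'_m+2Q''_m$ with $Q'_m=Q(B(q)+C,\U_m)$ and $Q''_m=Q(M(q),\U_m)$. Lemma \ref{lem:mom} and H\"older's inequality give
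\[
\E_0\sum_m\big(Q'_m\Theta_m^{1/2}+(Q'_m)^{3/2}\ell_m^{1/2}\big)\le K_q\sum_m\ell_m^2 .
\]
For the small jumps we first use that $t\mapsto t^{2/3}$ is subadditive:
\begin{align*}
\E_0\Big[\Big(\sum_m\big(Q''_m\Theta_m^{1/2}+(Q''_m)^{3/2}\ell_m^{1/2}\big)\Big)^{2/3}\Big]
&\le\sum_m\Big((\E_0Q''_m)^{2/3}(\E_0\Theta_m)^{1/3}+\ell_m^{1/3}\E_0Q''_m\Big)\\
&\le Ke_q^{2/3}\sum_m\ell_m^{4/3}.
\end{align*}
By \eqref{eq:ell} and the conditional Markov inequality,
\begin{equation}\label{eq:R}
\lim_{q\to\infty}\limsup_{n\to\infty}\PP\big(R_n(q)>\eta\sqrt{r_n}\big)=0\qquad\text{for all }\eta>0 .
\end{equation}
By Step 1, a non-zero term of $D_n$ whose intervals do not lie in a single $\U(p)$ belongs to a good window. By Lemma \ref{lem:path}, all such terms together contribute at most $KR_n(q)$. By \eqref{eq:vij}, the corresponding terms of $\hat v_n$ contribute at most
\[
K\sup_{s,\pm}\|\hat c_n(s,\pm)\|\sum_{m:\ \U_m\text{ good}}Q_m^3\ell_m\le K\sup_{s,\pm}\|\hat c_n(s,\pm)\|\,R_n(q)^2 .
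\]
Both contributions are negligible by \eqref{eq:R} and Lemma \ref{lem:spot}.

\textit{Step 3.} Now fix $q$. With probability tending to one the intervals $\U(p)$, $p\in\mathcal P_q$, are disjoint and the intervals $\I^{(l)}_{i_l(S_p)+u}$, $|u|<k$, are non-empty. Consider one $p$, with the abbreviations $S,J,i_1,i_2$ used for $L_{n,p}$. Let $x'_i,y'_j$ be the increments of $X'=X-N(q)$. Within $\U(p)$ we have
\[
x_i=x'_i+J_1\one_{\{i=i_1\}},\qquad y_j=y'_j+J_2\one_{\{j=i_2\}},
\]
and $Q(X',\U(p))=O_\PP(r_n)$ by \eqref{eq:Up} and Lemma \ref{lem:mom}.

Expand the part of \eqref{eq:kappa} which belongs to $\U(p)$ in powers of $x',y'$. The constant term vanishes by \eqref{eq:kappa2}, because both intervals contain $S$. Since $\kappa$ is bounded and vanishes unless $|i-i'|,|j-j'|<k$, the quadrilinear form with coefficients $\kappa$ is bounded by $K$ times the product of the Euclidean norms of its four arguments. The terms of degree at least two are therefore $O_\PP(r_n)$. By \eqref{eq:kappa2} the linear term is
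\begin{equation}\label{eq:lin}
2kJ_1J_2\sum_{0<|u|<k}(k-|u|)\big(J_2x'_{i_1+u}+J_1y'_{i_2+u}\big).
\end{equation}

In $\hat v_n$, the sum of $x_i^2y_j^2(x_i^2+y_j^2)$ over the pairs $(i,j)\ne(i_1,i_2)$ in $\U(p)$ is $O_\PP(r_n)$. Those of them not counted in Step 2 have their window inside $\U(p)$, so they contribute $O_\PP(r_n^2)$ by \eqref{eq:vij}. The function $v_{i_1i_2}$ is a polynomial whose coefficients are $O_\PP(r_n)$. Its arguments in $\hat v_n$ converge in probability to $(J,c_{S-},c_S)$, by Lemma \ref{lem:spot}. If $J_1J_2\ne0$, the threshold is passed with probability tending to one, and otherwise $v_{n,p}=0$. In both cases the pair $(i_1,i_2)$ contributes $v_{n,p}+o_\PP(r_n)$.

\textit{Step 4.} It remains to show that \eqref{eq:lin} equals $L_{n,p}+o_\PP(\sqrt{r_n})$. By \eqref{eq:Up} it suffices to prove, for each $A>0$, that
\[
\sup_{|t|\le Ar_n}\big\|X'_{S+t}-X'_S-(\sigma_{S-}\one_{\{t<0\}}+\sigma_S\one_{\{t>0\}})(W_{S+t}-W_S)\big\|=o_\PP(\sqrt{r_n})
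\]
on $\{Ar_n<S<T\}$. We work in the filtration $(\G^q_t)$, in which $S$ and $r_n$ are known at time zero.

Let $q'>q$. The process $B(q)+M(q)-M(q')$ is Lipschitz apart from finitely many jumps, none of them at $S$. It therefore contributes $O_\PP(r_n)$. By Doob's inequality, the contribution of $M(q')$, divided by $\sqrt{r_n}$, has second moment at most $KAe_{q'}$, which is small for large $q'$.

For $C$ on the left of $S$, put $S'=S-Ar_n$. On the stated event Doob's inequality gives
\[
\E\Big[r_n^{-1}\sup_{S'\le t\le S}\Big\|\int_{S'}^t(\sigma_s-\sigma_{S'})\,dW_s\Big\|^2\,\Big|\,\G_0^q\Big]
\le KA\,\E\Big[\sup_{S'\le s<S}\|\sigma_s-\sigma_{S'}\|^2\,\Big|\,\G^q_0\Big]\toP0,
\]
since $\sigma$ is bounded and has a left limit at $S$. Moreover, $\sigma_{S'}\toP\sigma_{S-}$, and the oscillation of $W$ on $[S',S]$ is $O_\PP(\sqrt{r_n})$. On the right of $S$ the same argument applies to $\sigma_s-\sigma_S$.
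\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mix}]
The Brownian motion $W$ is independent of $\G$. After conditioning we may assume that $Y$ is measurable with respect to $\G\vee\sigma(W)$. Let $\mathcal H_\varepsilon$ be generated by $\G$ and the process
\[
\int_0^t\one_{\{\min_{p\le P}|s-S_p|>\varepsilon\}}\,dW_s,\qquad t\ge0 .
\]
As $\varepsilon\downarrow0$ these $\sigma$-fields increase and generate $\G\vee\sigma(W)$. By martingale convergence we may thus assume that $Y$ is $\mathcal H_\varepsilon$-measurable for some $\varepsilon>0$.

Consider the event that $Ar_n<\varepsilon$ and that the intervals $[S_p-Ar_n,S_p+Ar_n]$, $p\le P$, are disjoint subsets of $(0,\infty)$. It belongs to $\G$ and its probability tends to one. On this event, the conditional law given $\mathcal H_\varepsilon$ of the restriction of $(B_n(S_p))_{p\le P}$ to $[-A,A]$ is that of $B$. Since $Yg_n$ is bounded and $\mathcal H_\varepsilon$-measurable, the claim follows.
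\end{proof}

\end{document}
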